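\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Positivity violation for every non-Gaussian pure state in the Caldeira-Leggett master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pure states remain density operators under the Caldeira-Leggett master equation of a harmonic oscillator. Every non-Gaussian pure state loses positivity immediately, at any temperature. Up to the time $\ln 2/(2\gamma)$, where $\gamma$ is the relaxation constant, the evolved operator is a density operator exactly when the propagator is completely positive. For the original equation with $k_BT\geqslant\hbar\max(\omega,3\gamma)$, all these states therefore have a negative eigenvalue on one and the same interval $(0,t_*)$ and at no other time, with $\sqrt3/2\leqslant k_BTt_*/\hbar\leqslant1$. The proof rests on an analogue of Hudson's theorem for Gaussian maps which are not completely positive. An explicit family of grid states shows that the time $\ln2/(2\gamma)$ is optimal.
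\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a density operator are probabilities, so a master equation has a physical meaning only while it keeps them nonnegative. Generators in Lindblad form guarantee this for every initial state \cite{GKS,Lindblad}. The Caldeira-Leggett master equation \cite{CL} is not of this form, and it has long been known that it drives suitable Gaussian states out of the set of density operators \cite{DV,Ambegaokar}.

Two questions about this defect have been settled. The first asks at which times the propagator is positive on \emph{all} initial states. Tameshtit \cite{Tameshtit} gave a necessary and sufficient condition for the underdamped equation without cross diffusion. More generally, positivity and complete positivity coincide for damping Gaussian maps of one mode \cite{DePalma,Diesel}. The second question concerns Gaussian initial states, for which the Robertson-Schr\"odinger uncertainty relation decides positivity \cite{HPZ}.

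Much less is known about a given non-Gaussian state. Homa, Bern\'ad and Lisztes \cite{HBL} posed the problem of finding all initial states which develop a negative eigenvalue. They obtained necessary conditions for positivity from the purity and the uncertainty relation, among them a lower bound on the width of a pure initial state. Every fixed state satisfies this bound in the original equation once the temperature is high enough. Later work supplied an infinite sequence of moment tests \cite{Newton} and criteria for polynomial Gaussian kernels \cite{Balka}. Recently, Diesel, B\"acker and Strunz \cite{Diesel} discussed admissible initial states obtained as the outputs of an initial slip. These works do not decide the problem for a general pure state.

In this paper we solve the problem for all pure states, without any assumption on the wave function. No non-Gaussian pure state remains positive, and in the usual range of parameters the times of violation do not depend on the state. The underlying statement on Gaussian maps resembles Hudson's theorem on positive Wigner functions \cite{Hudson}. Its closest predecessor is the result of Dias and Prata \cite{DP}, by which a nontrivial dilation of the Wigner function of a non-Gaussian pure state is never a Wigner function. That result concerns maps without noise, and for a noiseless contraction the purity already exceeds one. Here the noise may be arbitrarily close to the amount needed for complete positivity. The statement then turns out to be true for weak contractions and false for strong ones.

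Section \ref{maps} states the main result for Gaussian maps and reduces it to an identity between two channels. Section \ref{solution} recalls the propagator of the master equation. The main result is proved in Sec.~\ref{pure} and applied to the time evolution in Sec.~\ref{time}. Its optimality is shown in Sec.~\ref{grid}. Two calculations are deferred to Appendices \ref{AppA} and \ref{AppB}.

\section{Positivity violation in Gaussian maps}
\label{maps}

We set $\hbar=m=k_B=1$ and describe a state by its characteristic function $\chi(\xi)=\Tr[\hat\rho\,e^{i(\xi_1\hat x+\xi_2\hat p)}]$. For real $2\times2$ matrices $X$ and $Y=Y^T$, the Gaussian map $\Phi_{X,Y}$ is
\begin{equation}
\chi(\xi)\mapsto\chi(X^T\xi)\,e^{-\xi^TY\xi/2},\qquad
\Phi_{X_2,Y_2}\Phi_{X_1,Y_1}=\Phi_{X_2X_1,\,X_2Y_1X_2^T+Y_2}.
\label{gauss}
\end{equation}
The map $\Phi_{X,0}$ with $\det X=1$ is a Gaussian unitary, and $\Phi_{I,Y}$ with $Y\geqslant0$ is an average over displacements. For $\eta=\det X\in(0,1)$, the map is completely positive if and only if \cite{HW,DePalma}
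\begin{equation}
Y>0\quad\text{and}\quad\sqrt{\det Y}\geqslant\frac{1-\eta}{2}.
\label{CP}
\end{equation}

We say that positivity is \emph{violated} if the image of $\chi$ is not the characteristic function of a density operator. For $Y>0$ this means that there is a negative eigenvalue. Indeed, the image is then square integrable and defines a self-adjoint Hilbert-Schmidt operator. If this operator is positive, its trace is the integral of its nonnegative Husimi function, which equals $\chi(0)=1$. For other $Y$ the image need not define a trace-class operator, but whenever it does, a violation again means a negative eigenvalue.

Our main result is the following.

\medskip\noindent
\textbf{Statement 1.} \emph{Let $1/2\leqslant\det X<1$, and suppose that $\Phi_{X,Y}$ is not completely positive. If $\Phi_{X,Y}$ maps a pure state to a density operator, then this pure state is Gaussian.}
\medskip

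We begin by bringing the map to a normal form. As \eqref{CP} fails, there is a positive definite $Y'\geqslant Y$ with $\nu=\sqrt{\det Y'}<(1-\eta)/2$. If $Y>0$ we take $Y'=Y$. Otherwise we replace the larger eigenvalue $y$ of $Y$ by $\max(y,1)$ and the smaller one by a sufficiently small positive number. The matrix $Z=(Y'/\nu)^{1/2}$ has unit determinant, and
\begin{equation}
\Phi_{Z^{-1},0}\,\Phi_{I,Y'-Y}\,\Phi_{X,Y}=\Phi_{\sqrt\eta I,\nu I}\,\Phi_{Z^{-1}X/\sqrt\eta,\,0}.
\label{normal}
\end{equation}
The two maps applied after $\Phi_{X,Y}$ preserve density operators, and the last map on the right is a Gaussian unitary. Hence it suffices to treat $\Phi_{\sqrt\eta I,\nu I}$.

Let $\mathcal E_{\eta'}=\Phi_{\sqrt{\eta'}I,(1-\eta')I/2}$ be the pure-loss channel and $\mathcal A_G=\Phi_{\sqrt GI,(G-1)I/2}$ the quantum-limited amplifier. We introduce the noise deficit $c$ and put
\begin{equation}
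c=\frac{1-\eta}{2}-\nu>0,\qquad G=\frac1{1-c},\qquad\eta'=G\eta\in(\eta,1).
\label{deficit}
\end{equation}
Then \eqref{gauss} gives $\mathcal A_G\Phi_{\sqrt\eta I,\nu I}=\mathcal E_{\eta'}$. Since $\mathcal A_G$ is injective on characteristic functions, $\Phi_{\sqrt\eta I,\nu I}$ maps $\proj\psi$ to a density operator $\hat\sigma$ if and only if
\begin{equation}
\mathcal E_{\eta'}(\proj\psi)=\mathcal A_G(\hat\sigma).
\label{key}
\end{equation}
Under the hypothesis of Statement 1 we have $\eta'>1/2$.

We shall need both channels in the number basis. Let $a=(\hat x+i\hat p)/\sqrt2$, $N=a^\dagger a$ and $\psi_n=\langle n|\psi\rangle$. The Kraus representations of Ref.~\cite{ISS} read
\begin{align}
\mathcal E_{\eta'}(\proj\psi)&=KK^\dagger,&
K_{jk}&=\binom{j+k}{k}^{1/2}\eta'^{\,j/2}(1-\eta')^{k/2}\psi_{j+k},\label{loss}\\
\mathcal A_G(\hat\sigma)&=\sum_{k\geqslant0}\frac{c^k}{k!}\,a^{\dagger k}La^k,&
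L&=G^{-1}G^{-N/2}\hat\sigma\,G^{-N/2}.\label{amp}
\end{align}
Finally, the Bargmann function of a vector $\psi$ is $F_\psi(z)=\sum_n\psi_nz^n/\sqrt{n!}$. On it $a$ acts as $d/dz$ and $a^\dagger$ as multiplication by $z$. A pure state is Gaussian exactly when $F_\psi$ is the exponential of a polynomial of degree at most two.

\section{The propagator of the master equation}
\label{solution}

In the convention of Ref.~\cite{HBL}, the master equation is
\begin{equation}
\frac{\partial\hat\rho}{\partial t}=-i\Big[\frac{\hat p^2+\omega^2\hat x^2}{2},\hat\rho\Big]-i\gamma[\hat x,\{\hat p,\hat\rho\}]-D_{pp}[\hat x,[\hat x,\hat\rho]]-2D_{px}[\hat x,[\hat p,\hat\rho]].
\label{ME}
\end{equation}
Throughout we assume $\gamma,\omega>0$ and $D_{pp}>\max(0,4\gamma D_{px})$. The latter says that the stationary variances
\[
v_p=\frac{D_{pp}}{2\gamma},\qquad v_x=\frac{v_p-2D_{px}}{\omega^2}
\]
are positive. The original equation \cite{CL} has $D_{pp}=2\gamma T$ and $D_{px}=0$.

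For the characteristic function, Eq.~\eqref{ME} becomes
\[
\partial_t\chi=\big[-\omega^2\xi_2\partial_{\xi_1}+(\xi_1-2\gamma\xi_2)\partial_{\xi_2}-D_{pp}\xi_2^2+2D_{px}\xi_1\xi_2\big]\chi .
\]
Its known solution \cite{Fleming,HBL} is $\Phi_t=\Phi_{X_t,Y_t}$, where
\begin{equation}
X_t=e^{-\gamma t}\begin{pmatrix}\dot S+\gamma S&S\\-\omega^2S&\dot S-\gamma S\end{pmatrix},\qquad
Y_t=V-X_tVX_t^T,\qquad
S(t)=\frac{\sin\big(t\sqrt{\omega^2-\gamma^2}\big)}{\sqrt{\omega^2-\gamma^2}},
\label{XY}
\end{equation}
and $V=\mathrm{diag}(v_x,v_p)$. For $\gamma\geqslant\omega$ the function $S$ is continued analytically. We take $\Phi_t$ as the evolution of an arbitrary initial state. As $\det X_t=e^{-2\gamma t}$, Statement 1 covers the times
\[
0<t\leqslant t_{1/2}:=\frac{\ln2}{2\gamma}.
\]

Condition \eqref{CP} is evaluated in Appendix \ref{AppA}. For $t>0$, the map $\Phi_t$ is completely positive if and only if
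\begin{equation}
R(t)^2\leqslant1-\frac{\omega^2\tau^2}{4},\qquad
R(t)=\frac{\gamma S(t)}{\sinh\gamma t},\qquad
\tau=2\sqrt{\frac{\gamma^2+4D_{px}^2}{D_{pp}^2-4\gamma D_{pp}D_{px}+4\omega^2D_{px}^2}}.
\label{window}
\end{equation}
For the original equation $\tau=1/T$, and \eqref{window} is the condition found by Tameshtit \cite{Tameshtit}.

\section{Requirements for pure initial states}
\label{pure}

In this section we prove Statement 1. We assume \eqref{key} with $1/2<\eta'<1$ and $c>0$, and denote its two sides by $\hat\rho$. The amplifier in \eqref{key} gives an inequality of Markov-Bernstein type, and the condition $\eta'>1/2$ gives an approximation theorem. We combine the two by a telescoping sum, as in Bernstein's inverse theorem of approximation theory \cite{DL}. The constants $C,\delta>0$ may depend on $\psi$, $\eta'$ and $c$, and $C$ may change from line to line.

Let $\mathcal F_n=\mathrm{span}\{\ket0,\dots,\ket n\}$, and let a bar denote complex conjugation in the number basis. Consider the matrix
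\[
M_{jk}=2^{-(j+k)/2}\binom{j+k}{k}^{1/2}\bar\psi_{j+k},
\]
which is a Hankel form on Fock space in the sense of Ref.~\cite{JPR}. It is symmetric and has Hilbert-Schmidt norm one. From $\sqrt{j+1}\,M_{j+1,k}=\sqrt{k+1}\,M_{j,k+1}$ we get
\begin{equation}
aMh=Ma^\dagger h,\qquad h\in\mathcal F_n.
\label{hankel}
\end{equation}
We put
\[
\mu=\sqrt{2(1-\eta')},\qquad\kappa=\frac1{\sqrt{2\eta'}},\qquad\|u\|_\mu=\|\mu^Nu\|,\qquad Q=2^{-N/2}.
\]
The assumption $\eta'>1/2$ enters only through $\mu<1$ and $\kappa<1$. Comparison with \eqref{loss} shows that $\mu^NM=K^\dagger\kappa^N$. Hence, for every vector $h$,
\begin{equation}
\|Mh\|_\mu^2=\langle\kappa^Nh,\hat\rho\,\kappa^Nh\rangle\leqslant\|\kappa^Nh\|^2.
\label{norm}
\end{equation}

\subsection{An inequality of Markov-Bernstein type}

We first show that, with $b=1/(\kappa\sqrt c)$,
\begin{equation}
\|Mah\|_\mu\leqslant b\sqrt n\,\|Mh\|_\mu,\qquad h\in\mathcal F_n.
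\label{markov}
\end{equation}
Let $\phi=\kappa^Nh$ and $s_k=(c^k/k!)\langle a^k\phi,La^k\phi\rangle$. These numbers vanish for $k>n$, and they are nonnegative because $\hat\sigma\geqslant0$. By \eqref{amp},
\[
\langle a\phi,\hat\rho\,a\phi\rangle=\frac1c\sum_{k=0}^nks_k\leqslant\frac nc\sum_{k=0}^ns_k=\frac nc\langle\phi,\hat\rho\,\phi\rangle .
\]
Since $a\phi=\kappa\,\kappa^Nah$, Eq.~\eqref{norm} turns this into \eqref{markov}.

\subsection{An approximation theorem}

Let $P_n$ be the orthogonal projection onto the finite-dimensional space $W_n=M\mathcal F_n$. We claim that
\begin{equation}
\|(1-P_n)Q\|\leqslant Ce^{-\delta n}.
\label{jackson}
\end{equation}

Put $w=M^\dagger\ket0=Q\psi\neq0$, and let $D(\alpha)=e^{-|\alpha|^2/2}e^{\alpha a^\dagger}e^{-\bar\alpha a}$ be the displacement operator. For $h\in\mathcal F_n$, the vector $h_\alpha=e^{-\bar\alpha a}h$ lies in $\mathcal F_n$. Applying \eqref{markov} to each term of the exponential series gives $\|Mh_\alpha\|_\mu\leqslant e^{b\sqrt n|\alpha|}\|Mh\|_\mu$. Moreover, \eqref{hankel} yields
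\[
\langle w,e^{\alpha a^\dagger}h_\alpha\rangle=\sum_{k\geqslant0}\frac{\alpha^k}{k!}\langle0|a^kMh_\alpha\rangle=\sum_{k\geqslant0}\frac{\alpha^k}{\sqrt{k!}}\langle k|Mh_\alpha\rangle .
\]
The Cauchy-Schwarz inequality therefore implies
\begin{equation}
|\langle w,D(\alpha)h\rangle|\leqslant\exp\Big(\frac{|\alpha|^2}{2\mu^2}+b\sqrt n\,|\alpha|\Big)\|Mh\|_\mu .
\label{inside}
\end{equation}

These matrix elements determine $h$ through the resolution of the identity \cite{Holevo}
\begin{equation}
\|w\|^2h=\int\frac{d^2\alpha}{\pi}\,\langle w,D(\alpha)h\rangle\,D(\alpha)^\dagger w ,
\label{resolution}
\end{equation}
which holds in the weak sense. The operator $Q^2/2$ is the thermal state with mean occupation number one, and its overlap with a displaced copy of itself is $e^{-|\alpha|^2/3}/3$. Consequently,
\[
\|QD(\alpha)^\dagger w\|^2\leqslant\Tr\big[Q^2D(\alpha)^\dagger Q^2D(\alpha)\big]=\tfrac43\,e^{-|\alpha|^2/3}.
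\]
We apply $Q$ to \eqref{resolution} and split the integral at $|\alpha|=\varepsilon\sqrt n$. Inside the disc we use \eqref{inside}, and outside it we use $|\langle w,D(\alpha)h\rangle|\leqslant\|h\|$. For every $\varepsilon>0$ and $h\in\mathcal F_n$ this gives
\begin{equation}
\|Qh\|\leqslant C\Big[e^{n(\varepsilon^2/(2\mu^2)+b\varepsilon)}\|Mh\|_\mu+e^{-\varepsilon^2n/6}\|h\|\Big].
\label{stable}
\end{equation}

Now let $g$ be a unit vector orthogonal to $W_n$. Because $M$ is symmetric, the components $0,\dots,n$ of $M\bar g$ vanish, and so $\|M\bar g\|_\mu\leqslant\mu^n$. Let $h$ be the orthogonal projection of $\bar g$ onto $\mathcal F_n$. By \eqref{norm} we have $\|M(\bar g-h)\|_\mu\leqslant\kappa^n$. Thus
\[
\|Mh\|_\mu\leqslant\mu^n+\kappa^n,\qquad\|h\|\leqslant1,\qquad\|Q(\bar g-h)\|\leqslant2^{-n/2}.
\]
Choose $\varepsilon$ so small that $e^{\varepsilon^2/(2\mu^2)+b\varepsilon}\max(\mu,\kappa)<1$. Then \eqref{stable} gives $\|Qg\|=\|Q\bar g\|\leqslant Ce^{-\delta n}$. This bounds the norm of $Q(1-P_n)$, and \eqref{jackson} follows by taking the adjoint.

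\subsection{A linear equation for the initial state}

On the union of the increasing spaces $W_n$, define a linear operator $A$ by
\[
A(Mh)=Mah .
\]
It is well defined, because $Mh=0$ implies $Mah=0$ by \eqref{markov}. For $u\in W_n$, Eqs.~\eqref{markov} and \eqref{hankel} and the relation $[a,a^\dagger]=1$ give
\begin{equation}
\|Au\|_\mu\leqslant b\sqrt n\,\|u\|_\mu,\qquad au\in W_{n+1},\qquad Aau=u+aAu.
\label{Aprop}
\end{equation}
We are going to extend $A$ to the number states and identify the extension.

Consider the bounded operators $B_n=\mu^NAP_nQ$. By \eqref{Aprop} and \eqref{jackson}, $\|B_{n+1}-B_n\|\leqslant C\sqrt{n+1}\,e^{-\delta n}$. They therefore converge in norm to an operator $B$, and
\[
\|B-B_n\|\leqslant C\sqrt{n+1}\,e^{-\delta n}.
\]
For each $k$, the vectors $AP_n\ket k$ thus converge in the norm $\|\cdot\|_\mu$, and hence componentwise, to the sequence $v_k$ defined by $\mu^Nv_k=2^{k/2}B\ket k$. We do not assume that $v_k$ is square summable, and $a$ acts on it componentwise. Using \eqref{Aprop} and \eqref{jackson} once more, we find for all $n$ and $k$
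\[
\|v_k\|_\mu\leqslant b\sqrt n\,\big\|P_n\ket k\big\|_\mu+2^{k/2}\|B-B_n\|\leqslant C\sqrt{n+1}\,\big(\mu^k+2^{k/2}e^{-\delta n}\big).
\]
We take $n=\Lambda k$, with a fixed integer $\Lambda$ such that $\sqrt2\,e^{-\delta\Lambda}\leqslant\mu$. This gives
\begin{equation}
\|v_k\|_\mu\leqslant C\sqrt{k+1}\,\mu^k.
\label{growth}
\end{equation}

Next we pass to the limit in the commutation relation. For fixed $k$, let
\[
r_n=aP_n\ket k-\sqrt k\,P_n\ket{k-1}\in W_{n+1},
\]
where terms with the index $k-1$ are absent for $k=0$. As $\mu^Na$ is bounded, \eqref{jackson} implies $\|r_n\|_\mu=O(e^{-\delta n})$. Then \eqref{Aprop} shows that $\|Ar_n\|_\mu\to0$. We insert $u=P_n\ket k$ in the last relation of \eqref{Aprop} and take the componentwise limit, which gives
\[
\sqrt k\,v_{k-1}=\ket k+av_k .
\]
In terms of $y_k=v_k+a^\dagger\ket k$ this reads $ay_k=\sqrt k\,y_{k-1}$. The recursion determines $y_k$ from $y_{k-1}$ and the vacuum component $\langle0|y_k\rangle$. With $m_j=\langle0|y_j\rangle/\sqrt{j!}$, induction on $k$ yields
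\[
y_k=\sum_{j=0}^km_j\,a^j\ket k .
\]
The sequences $y_k$ also satisfy a bound of the form \eqref{growth}. Their component $k-j$ gives
\[
|m_j|\sqrt{\frac{k!}{(k-j)!}}\leqslant C\mu^j\sqrt{k+1},\qquad k\geqslant j .
\]
The square root on the left grows like $k^{j/2}$. Letting $k\to\infty$, we conclude that $m_j=0$ for all $j\geqslant2$.

Thus $v_k=(m_0+m_1a-a^\dagger)\ket k$. It follows that
\[
B=\mu^N(m_0+m_1a-a^\dagger)Q,
\]
since both sides are bounded and agree on the number basis. Finally, the vector $f=Q\bar\psi=M\ket0$ lies in $W_0$ and satisfies $Af=Ma\ket0=0$. Hence $B_n\bar\psi=0$ for all $n$, and $B\bar\psi=0$. For the Bargmann function of $f$ this means
\[
m_1F_f'(z)=(z-m_0)F_f(z).
\]
As $f\neq0$, we have $m_1\neq0$, and $F_f$ is the exponential of a quadratic polynomial. The same is then true of $F_\psi(z)=\overline{F_f(\sqrt2\,\bar z)}$. Therefore $\psi$ is Gaussian, which completes the proof of Statement 1.

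\section{Temporal behavior of the positivity violation}
\label{time}

We now return to the master equation \eqref{ME}.

\medskip\noindent
\textbf{Statement 2.} \emph{Let the initial state be pure and non-Gaussian.}
\begin{enumerate}
\item[(i)] \emph{For $0<t\leqslant t_{1/2}$, the solution is a density operator if and only if \eqref{window} holds. In particular, positivity is violated at all sufficiently small $t>0$.}
\item[(ii)] \emph{If $\tau\max(\omega,3\gamma)\leqslant1$, the set of all times of violation is an interval $(0,t_*)$ which does not depend on the state. Here $t_*$ is the unique positive root of $R(t)^2=1-\omega^2\tau^2/4$, and}
\begin{equation}
\frac{\sqrt3}{2}\,\tau\leqslant t_*\leqslant\tau .
\label{tstar}
\end{equation}
\end{enumerate}

If \eqref{window} holds, $\Phi_t$ is a channel and the solution is a density operator. If it fails and $t\leqslant t_{1/2}$, Statement 1 applies. It does fail for small $t$, because $R(t)\to1$ as $t\to0$ and $\tau>0$. This proves (i). For (ii), we show in Appendix \ref{AppA} that \eqref{window} fails exactly on $(0,t_*)$, with $t_*$ obeying \eqref{tstar}. Since $\tau\leqslant1/(3\gamma)<t_{1/2}$, part (i) covers this whole interval, and $\Phi_t$ is a channel at all later times.

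This settles the problem of Ref.~\cite{HBL} for pure states. A Gaussian state with covariance matrix $\Sigma$ stays Gaussian, so its positivity is decided by the uncertainty relation \cite{HPZ}. Combining this with (i), we find that \emph{a pure state remains a density operator for all times if and only if it is Gaussian and}
\begin{equation}
\det\big(X_t\Sigma X_t^T+Y_t\big)\geqslant\tfrac14\qquad\text{for all }t\geqslant0 .
\label{all}
\end{equation}
Positive definiteness of the matrix in \eqref{all} follows from this inequality by continuity in $t$.

For the original equation we restore the dimensions. If $k_BT\geqslant\hbar\max(\omega,3\gamma)$, every non-Gaussian pure state has a negative eigenvalue precisely for
\[
0<t<t_*,\qquad\frac{\sqrt3}{2}\frac{\hbar}{k_BT}\leqslant t_*\leqslant\frac{\hbar}{k_BT}.
\]
Raising the temperature shortens this interval but never removes it. In case II of Ref.~\cite{HBL} one has $D_{pp}=2\gamma T$ and $D_{px}=-\gamma T/\Omega$, where $\Omega$ is the cutoff frequency. Then
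\[
\tau^2=\frac{T^{-2}+4\Omega^{-2}}{1+2\gamma/\Omega+\omega^2/\Omega^2}.
\]
For $\Omega\gg\omega,\gamma$ the violation therefore lasts for a time of order $1/\Omega$ even as $T\to\infty$.

The purity and the uncertainty relation can both miss these violations. Take the original equation and a Hermite function of order $n\geqslant1$ with position variance $\sigma_{xx}^2>1/(4T)$. The purity has the initial slope $2\gamma(1-4T\sigma_{xx}^2)<0$ \cite{HBL}, and the determinant of the covariance matrix starts from $(n+1/2)^2>1/4$. Both tests are thus passed at short times, although the state has a negative eigenvalue by Statement 2.

\section{Non-Gaussian exceptions at later times}
\label{grid}

The constant $1/2$ in Statement 1 cannot be lowered.

\medskip\noindent
\textbf{Statement 3.} \emph{Let $\eta=\det X\in(0,1/2)$ and $Y>0$. Suppose that the noise deficit $c=(1-\eta)/2-\sqrt{\det Y}$ satisfies}
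\begin{equation}
0<c<\min(\eta/3,\,1-2\eta).
\label{small}
\end{equation}
\emph{Then $\Phi_{X,Y}$ is not completely positive, but it maps a non-Gaussian pure state to a density operator.}
\medskip

The first assertion follows from $c>0$. For the second, we use \eqref{normal} with $Y'=Y$, where only Gaussian unitaries are involved. It then suffices to solve \eqref{key}, in which now $\eta'=\eta/(1-c)<1/2$. Consider
\begin{equation}
F(z)=\sum_{n\in\mathbb Z}e^{-z^2/2+2nz-n^2},\qquad
|F(z)|\leqslant e^{|z|^2/2}\sum_{n\in\mathbb Z}e^{-(n-\mathrm{Re}\,z)^2}\leqslant Ce^{|z|^2/2}.
\label{comb}
\end{equation}
This is the Bargmann function of a Dirac comb. Since $r=[2(1-\eta')]^{-1/2}<1$, the function $F(rz)$ defines a normalizable vector $\psi$, a finite-energy grid state of Gottesman-Kitaev-Preskill type \cite{GKP}. At $z=(1+i\pi)/2$ the terms $n$ and $1-n$ of $F$ cancel. Hence $F$ has a zero, and $\psi$ is not Gaussian.

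In Appendix \ref{AppB} we derive the identity
\begin{equation}
\sum_{k\geqslant0}\frac{F^{(k)}(z)F^{(k)}(z')}{2^kk!}=\frac2{\sqrt3}\,e^{2zz'/3}\sum_{l=0}^2\theta_l(z)\theta_l(z'),\qquad
\theta_l(z)=\sum_{j\in l+3\mathbb Z}e^{(-2z^2+4jz-j^2)/3}.
\label{theta}
\end{equation}
To use it, we attach to a matrix $\rho_{jk}$ the kernel $\rho(z,z')=\sum_{j,k}\rho_{jk}z^jz'^k/\sqrt{j!k!}$. As $F_\psi$ has real coefficients, \eqref{loss} shows that the kernel of $\hat\rho=\mathcal E_{\eta'}(\proj\psi)$ is
\[
\rho(z,z')=\sum_{k\geqslant0}\frac{(1-\eta')^k}{k!}F_\psi^{(k)}(\sqrt{\eta'}z)F_\psi^{(k)}(\sqrt{\eta'}z')
=\mathcal N e^{c_0zz'}\sum_{l=0}^2\theta_l(\lambda z)\theta_l(\lambda z').
\]
Here we have used $(1-\eta')r^2=1/2$, the constant $\mathcal N$ is positive, $\lambda=r\sqrt{\eta'}$, and
\[
c_0=\frac{\eta'}{3(1-\eta')}>\frac\eta3>c .
\]
By \eqref{amp}, the amplifier sends a kernel $\sigma(z,z')$ to $G^{-1}e^{czz'}\sigma(z/\sqrt G,z'/\sqrt G)$. Thus \eqref{key} holds entry by entry for
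\[
\sigma(z,z')=G\mathcal N\,e^{G(c_0-c)zz'}\sum_{l=0}^2\theta_l(\lambda\sqrt Gz)\,\theta_l(\lambda\sqrt Gz').
\]
Expanding the exponential writes this kernel as a sum of terms $q(z)q(z')$, each $q$ having real Taylor coefficients. The matrix $\sigma_{jk}$ is therefore positive semidefinite. The amplifier transfers $\sigma_{jj}$ to the diagonal entry $j+k$ with weight $G^{-j-1}c^k\binom{j+k}{k}$, and these weights sum to one over $k$. Hence $\sum_j\sigma_{jj}=\Tr\hat\rho=1$, so $\hat\sigma$ is a density operator. This proves Statement 3.

Such maps occur in the original master equation. There $Y_t$ is positive definite and proportional to $T$ (Appendix \ref{AppA}). For any $\gamma$, $\omega$ and any $t>t_{1/2}$, condition \eqref{small} is thus met on an interval of temperatures. Consequently, $t_{1/2}$ in Statement 2(i) cannot be replaced by any later time that is independent of the temperature.

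\section{Discussion and conclusions}

We have shown that the only pure states which the Caldeira-Leggett master equation keeps positive are the Gaussian states obeying \eqref{all}. For every other pure state the violation starts at once, regardless of its width and of the temperature. In the range of parameters in which the equation is derived, the violation lasts exactly until the propagator becomes completely positive. Each non-Gaussian pure state then violates positivity at every time at which any state does.

Statement 1 uses only the matrices $X$ and $Y$ at a single time. It therefore applies equally to one-mode quadratic master equations with position diffusion or time-dependent coefficients, whenever their propagator has $1/2\leqslant\det X<1$.

Three questions are left open. The first is the classification of mixed states. Statement 1 does not extend to them: if the steady state is a density operator, a mixture of two different displaced copies of it is non-Gaussian and stays positive. The second is to find all pure states which are positive at a time $t>t_{1/2}$ where \eqref{window} fails. By Statement 2, such times exist only if $\tau\max(\omega,3\gamma)>1$. The third is the size of the negative eigenvalues, for which our argument gives no estimate.

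\appendix

\section{The times of complete positivity}
\label{AppA}

Let $d=v_xv_p$ and $\eta=e^{-2\gamma t}$. We use $\dot S^2=1-(\omega^2-\gamma^2)S^2$ and $v_p-\omega^2v_x=2D_{px}$ in \eqref{XY} to obtain
\[
\Tr\big(V^{-1}X_tVX_t^T\big)=\eta\Big[2+4\Big(\gamma^2+\frac{D_{px}^2}{d}\Big)S^2\Big].
\]
Since $(1-\eta)^2=4\eta\sinh^2\gamma t$, it follows that
\[
\det Y_t=d\big[1+\eta^2-\Tr(V^{-1}X_tVX_t^T)\big]=(1-\eta)^2\Big[d-\Big(d+\frac{D_{px}^2}{\gamma^2}\Big)R(t)^2\Big].
\]
The matrix $Y_t$ cannot be negative definite, because $X_tVX_t^T>V$ would imply $\eta^2d>d$. Thus $\det Y_t>0$ implies $Y_t>0$, and \eqref{CP} holds if and only if the last bracket is at least $1/4$. With $4\gamma^2\omega^2d=D_{pp}^2-4\gamma D_{pp}D_{px}$, this is \eqref{window}.

The product expansions of the sine and the hyperbolic sine give
\begin{equation}
R(t)=\prod_{k\geqslant1}\Big(1-\frac{\omega^2t^2}{\pi^2k^2+\gamma^2t^2}\Big).
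\label{product}
\end{equation}
As long as $(\omega^2-\gamma^2)t^2<\pi^2$, all factors are positive and strictly decreasing, so $R$ decreases strictly from $R(0)=1$. At all other times the definition of $R$ gives $|R|\leqslant1/\pi$. In particular, $|R(t)|<1$ for $t>0$. For the original equation this shows that $Y_t>0$, and $Y_t\propto T$ because $V\propto T$.

Now assume $u=\omega^2\tau^2\leqslant1$ and $\gamma\tau\leqslant1/3$. Then
\[
\sum_{k\geqslant1}\frac1{\pi^2k^2+\gamma^2\tau^2}\geqslant\frac{1}{6\,[1+1/(9\pi^2)]}>0.16,
\]
and \eqref{product} yields
\[
R(\tau)^2\leqslant e^{-0.32u}\leqslant1-0.32u+0.0512u^2<1-\frac u4 .
\]
As $1-u/4\geqslant3/4>1/\pi^2$, the inequality $R(t)^2>1-u/4$ holds for $t>0$ exactly on an interval $(0,t_*)$ with $t_*<\tau$, and $t_*$ is the only point of equality. For $t\leqslant\tau$, Eq.~\eqref{product} also gives $R(t)\geqslant1-\omega^2t^2/6$, and so $R(t)^2\geqslant1-\omega^2t^2/3$. At $t=t_*$ this yields $t_*^2\geqslant3\tau^2/4$, which proves \eqref{tstar}.

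\section{Derivation of the identity for the grid state}
\label{AppB}

With $g(s)=e^{-s^2/2}$ we have $F(z)=\sum_ne^{n^2}g(z-2n)$. Mehler's formula for Hermite polynomials, taken at the parameter $1/2$, reads
\[
\sum_{k\geqslant0}\frac{g^{(k)}(s)g^{(k)}(s')}{2^kk!}=\frac2{\sqrt3}\exp\Big[-\frac23\big(s^2+s'^2-ss'\big)\Big].
\]
All partial sums of $F$ obey the bound in \eqref{comb}. By Cauchy's estimate on a circle of radius $\sqrt k$, their $k$th derivatives at $z$ are bounded by $C_z\sqrt{k!}\,(k+1)^{1/4}e^{|z|\sqrt k}$. Owing to the factor $2^{-k}$, dominated convergence then allows us to apply Mehler's formula term by term.

The left-hand side of \eqref{theta} thus equals $(2/\sqrt3)\sum_{n,n'}e^{E_{nn'}}$, where
\[
E_{nn'}=n^2+n'^2-\frac23\Big[(z-2n)^2+(z'-2n')^2-(z-2n)(z'-2n')\Big].
\]
Put $j=2n-n'$ and $j'=2n'-n$. Then $j^2+j'^2=5n^2+5n'^2-8nn'$, and
\[
E_{nn'}=\frac23zz'+\frac{-2z^2+4jz-j^2}{3}+\frac{-2z'^2+4j'z'-j'^2}{3}.
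\]
The map $(n,n')\mapsto(j,j')$ is a bijection from $\mathbb Z^2$ onto the pairs with $j\equiv j'\pmod3$. Summing separately over the three residues gives \eqref{theta}.

\end{document}
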